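# Asymptotic independence of multiple Wiener–Itô integrals of unbounded order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that blocks of multiple Wiener–Itô integrals with bounded fourth moments are asymptotically independent whenever their squares are asymptotically uncorrelated, however fast the orders of the integrals grow. Under uniform integrability the condition is also necessary. This removes the assumption of fixed orders from the theorems of Nourdin–Rosiński and Nourdin–Nualart–Peccati. The proof rests on a covariance inequality whose constant depends neither on the orders nor on the sizes of the blocks. Without any moment assumption, we also reduce the constants in the optimal-rate bounds of Bourguin, Tudor and Zurcher from exponential to logarithmic in the order. Noise sensitivity and long products of Gaussian matrices serve as applications.

## 1. Introduction

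Let $F=I_p(f)$ and $G=I_q(g)$ be multiple Wiener–Itô integrals with respect to the same isonormal Gaussian process. By a theorem of Üstünel and Zakai [16], they are independent exactly when the contraction $f\otimes_1g$ vanishes. Rosiński and Samorodnitsky [13] recast this condition as $\operatorname{Cov}(F^2,G^2)=0$.

Call $F=(F_1,\dots,F_m)$ a *chaotic vector* if each $F_a$ is a multiple integral of some order $q_a\ge1$, and put $\deg F=\max_aq_a$. For two chaotic vectors, set
$$\Delta(F,G)=\operatorname{Cov}(|F|^2,|G|^2)=\sum_{a,b}\operatorname{Cov}(F_a^2,G_b^2),$$
where $|\cdot|$ is the Euclidean norm. Every term of this sum is nonnegative. In the case of two blocks, the asymptotic form of the criterion reads as follows.

**Theorem 1.1 (Nourdin–Rosiński [12, Theorem 3.4]).** *Let $F_n$ and $G_n$ be chaotic vectors, bounded in $L^2$, whose lengths and orders do not depend on $n$. Their joint moments factorize asymptotically if and only if $\Delta(F_n,G_n)\to0$.*

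Nourdin, Nualart and Peccati [10] later obtained asymptotic independence in law, with no need for the limits to be determined by their moments. Tudor [15] gave rates by Stein's method when one block is asymptotically Gaussian. The strongest general estimates that we know are the following recent ones.

**Theorem 1.2 (Bourguin–Tudor–Zurcher [4]).** *Let $F,G$ be chaotic vectors and let $\varphi,\psi$ be $1$-Lipschitz. Then*
$$|\operatorname{Cov}(\varphi(F),\psi(G))|\le c\,\Delta(F,G)^{1/2},\qquad W_2\big(\mathcal L(F,G),\mathcal L(F)\otimes\mathcal L(G)\big)\le c'\Delta(F,G)^{1/4}.$$
*Here $W_2$ is the quadratic Wasserstein distance, $c$ depends on the orders, and $c'$ depends on the orders and the lengths. Both exponents are optimal.*

The dependence on the orders is severe. For two integrals of order $q$, the constant $c$ given in [4] is at least $q\binom{2q-2}{q-1}^{1/2}\ge2^{q-1}$. The proof in [12] is an induction on the total order, and the estimate in [10] uses as many derivatives of the test function as the order. In contrast, the fourth moment theorem holds with a bound that is uniform in the order [11, Theorem 5.2.6]. One may therefore ask whether the independence criterion is uniform too. Growing orders produce limit laws that no fixed chaos can reach (see Section 4.2), so the question does not reduce to the case of fixed orders.

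We answer it affirmatively. Theorem 3.4 states that, for every $\theta\in(0,1/4)$,
$$|\operatorname{Cov}(\varphi(F),\psi(G))|\le C_\theta\,\Delta(F,G)^\theta, \tag{1.1}$$
provided that $E|F|^4$, $E|G|^4$ and the first two derivatives of $\varphi,\psi$ are bounded by $1$. The constant depends on $\theta$ alone. From (1.1) we deduce Theorem 3.2, which extends Theorem 1.1 and its strengthening in [10] to arbitrary sequences of orders. In Theorem 3.6 we show that Theorem 1.2 holds with $c=\sqrt{1+\log Q}$, where $Q=\deg F\wedge\deg G$, and with a corresponding $c'$.

Here is the idea. As in [4], one can evaluate $F$ and $G$ on two Gaussian processes with correlation $t$, and let $t$ run from $0$ to $1$. Each dyadic range of $1-t$ contributes to the covariance. Lemma 2.2 shows that $\Delta(F,G)$ controls the sum of the *squares* of these contributions. About $\log Q$ ranges matter, which explains Theorem 3.6. To remove the logarithm we establish an exact identity, (3.3), that splits the covariance into terms of two kinds. Terms of the first kind are quadratic in square-summable quantities. Terms of the second kind involve, at scale $t$, mainly those chaos components of $\partial_a\varphi(F)$ whose order differs from $q_a$ by about $1/(1-t)$. Different scales thus involve orthogonal components, and this makes the sum converge.

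Section 2 sets up the notation and proves three lemmas. The main results are stated and proved in Section 3, and the applications are in Section 4.

## 2. Preliminaries

We refer to [7, 11] for the standard facts of Gaussian analysis used below.

Let $X$ be an isonormal process over a separable Hilbert space with orthonormal basis $(e_k)$. If $F$ is a chaotic vector, then $E[F\mid X(e_1),\dots,X(e_\nu)]$ is a chaotic vector with the same orders. Its fourth moment is at most that of $F$, and it converges to $F$ in $L^4$ as $\nu\to\infty$. It is therefore enough to prove our inequalities on $\mathbb R^\nu$ with the standard Gaussian measure $\gamma$, with constants independent of $\nu$. Multiple integrals are then polynomials.

A *field of rank $r$* is a map $h:\mathbb R^\nu\to(\mathbb R^\nu)^{\otimes r}$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean (Hilbert–Schmidt) product and norm of tensors and matrices, and $\|h\|_p=(E|h|^p)^{1/p}$. The gradient $D$ appends an index, and its adjoint $\delta$ removes the last index:
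$$(Dh)_{i_1\dots i_rl}=\partial_lh_{i_1\dots i_r},\qquad(\delta h)_{i_1\dots i_{r-1}}=\sum_l(x_l-\partial_l)h_{i_1\dots i_{r-1}l}.$$
The operator $N=\delta D$ acts componentwise and equals $\sum_kkJ_k$, where $J_k$ is the projection on the $k$th chaos. On fields of rank $r$ we put
$$K=N+r.$$
With this convention, $K$ commutes with $D$, with $\delta$ and with permutations of indices. It is invertible when $r\ge1$.

Let $\mathcal S$ be the class of fields such that $\sum_kk^j\|J_kh\|_2^2<\infty$ for every $j$. It contains the smooth fields all of whose derivatives grow at most polynomially. It is stable under $D$, $\delta$, multiplication by polynomials, and functions of $N$ of polynomial growth. All operator identities below are applied within $\mathcal S$.

The Leibniz rule gives
$$2\delta(f\,Dg)=N(fg)+fNg-gNf \tag{2.1}$$
for smooth scalar $f,g$, and by density for $f\in\mathcal S$ and polynomial $g$. For fields $u,v$ of rank one, we have the usual formula
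$$E[\delta u\,\delta v]=E\langle u,v\rangle+E\sum_{j,l}\partial_lu_j\,\partial_jv_l. \tag{2.2}$$
Finally, let $P_\tau=e^{-\tau N}$. If $\zeta$ has law $\gamma$ and $\xi=e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,\zeta$, then Mehler's formula gives
$$P_\tau h(x)=E[h(\xi)],\qquad DP_\tau h(x)=(e^{2\tau}-1)^{-1/2}E[h(\xi)\otimes\zeta]. \tag{2.3}$$

The first lemma is classical. We include its proof to make clear that no dimension enters.

**Lemma 2.1.** *There is an absolute constant $C$ such that, for $p\in\{4/3,4\}$, $\tau>0$ and $h\in\mathcal S\cap L^p$,*
$$\|DP_\tau h\|_p\le C\tau^{-1/2}\|h\|_p,\qquad\|P_\tau\delta h\|_p\le C\tau^{-1/2}\|h\|_p,\qquad\|NP_\tau h\|_p\le C\tau^{-1}\|h\|_p.$$

*Proof.* If $b_1,\dots,b_\nu$ are tensors with $\sum|b_l|^2=1$, then $E|\sum b_l\zeta_l|^4\le3$. Testing (2.3) against $(b_l)$ and using Hölder's inequality, we get
$$|DP_\tau h|\le3^{1/4}(2\tau)^{-1/2}(P_\tau|h|^{4/3})^{3/4}.$$
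This implies the first bound for both values of $p$. The second follows by duality, and the third from $NP_\tau=P_{\tau/2}\delta DP_{\tau/2}$. ∎

For chaotic vectors $F,G$ and $s\ge0$, consider the matrix
$$\Gamma_s(x,y)=\big(\langle D^sF_a(x),D^sG_b(y)\rangle\big)_{a,b}.$$
In the finite-dimensional setting, let $X,\widetilde X$ be independent with law $\gamma$, and put $X^t=tX+\sqrt{1-t^2}\,\widetilde X$.

The next lemma refines the monotonicity of $t\mapsto E[F_a(X)^2G_b(X^t)^2]$, which is due to Malicet, Nourdin, Peccati and Poly [9]. The idea of extracting inequalities from the chaos decomposition of a product goes back to [8, 1].

**Lemma 2.2.** *Let $Q=\deg F\wedge\deg G$. There are polynomials $w_1,\dots,w_Q$, nonnegative on $[0,1]$, such that for all $s\ge1$ and $t\in(0,1]$,*
$$t^{2s}E|\Gamma_s(X,X^t)|^2=\sum_{r=1}^Q\big[r(r-1)\cdots(r-s+1)\big]^2t^{2r}w_r(t), \tag{2.4}$$
*and*
$$\int_0^1\sum_{r=1}^Qrt^{r-1}w_r(t)\,dt\le\Delta(F,G). \tag{2.5}$$

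*Proof.* Both relations are additive over the pairs $(a,b)$, so we may take $F=I_q(f)$ and $G=I_{q'}(g)$. Then $F(X)$ and $G(X^t)$ belong to the chaoses of orders $q$ and $q'$ of $(X,\widetilde X)$. By the product formula,
$$F(X)G(X^t)=\sum_{r=0}^{q\wedge q'}Z_r,$$
with $Z_r$ in the chaos of order $q+q'-2r$. Let $\widetilde N$ be the operator $N$ on $\mathbb R^{2\nu}$. The Leibniz rule gives
$$2t\,\Gamma_{s+1}(X,X^t)=(q+q'-2s-\widetilde N)\,\Gamma_s(X,X^t).$$
Hence, by induction on $s$,
$$t^s\Gamma_s(X,X^t)=\sum_rr(r-1)\cdots(r-s+1)Z_r. \tag{2.6}$$

To compute $E[Z_r^2]$, take two copies of $(X,\widetilde X)$ with correlation $\sigma\in[0,1]$. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be the corresponding copies of $(X,X^t)$. By Mehler's formula,
$$E[F(X_1)G(Y_1)F(X_2)G(Y_2)]=\sum_r\sigma^{q+q'-2r}E[Z_r^2]. \tag{2.7}$$
The diagram formula [7] expresses the left side as a sum over the pairings of the arguments of $f,g,f,g$ in which no kernel is paired with itself. A pairing contributes the corresponding full contraction of the kernels, multiplied by one correlation for each pair. This correlation is

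- $t$ for pairs of type $X_1Y_1$ or $X_2Y_2$;
- $\sigma t$ for pairs of type $X_1Y_2$ or $X_2Y_1$;
- $\sigma$ for pairs of type $X_1X_2$ or $Y_1Y_2$.

Counting the arguments of each kernel shows that the first two types occur equally often, say $r$ times each. The next two types also occur equally often, say $k$ times each. The last two then occur $q-r-k$ and $q'-r-k$ times. So the product of the correlations is $t^{2r+2k}\sigma^{q+q'-2r}$.

Let $c_{rk}$ be the sum of the full contractions over the pairings with given $(r,k)$. It does not depend on $t$ or $\sigma$. Exchanging the two copies of $g$ shows that $c_{rk}=c_{kr}$. Comparing powers of $\sigma$ in (2.7), we find
$$E[Z_r^2]=t^{2r}w_r(t),\qquad\text{where }w_r(t)=\sum_kc_{rk}t^{2k}.$$
Thus $w_r\ge0$ on $[0,1]$, and (2.4) follows from (2.6).

Now put
$$\Phi(x,y)=\sum_{r,k\ge0}c_{rk}x^ry^k=\sum_{r\ge0}x^rw_r(\sqrt y).$$
On $[0,1]^2$ we have $\partial_x\Phi\ge0$. Since $\Phi$ is symmetric, we also have $\partial_y\Phi\ge0$ there. Consequently
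$$\int_0^1\partial_x\Phi(t,t^2)\,dt\le\Phi(1,1)-\Phi(0,0)=E[F^2G^2]-E[F^2]E[G^2],$$
which is (2.5). ∎

The last lemma concerns symmetric matrices, ordered as quadratic forms. The projection in (ii) is the one used for Helstrom's optimal test [6]. Part (iii) is a matrix relative of the level-one inequalities of Gaussian and Boolean analysis.

**Lemma 2.3.**

(i) *If $-R\le M\le R$ and $-R'\le M'\le R'$, then $|\langle M,M'\rangle|\le\langle R,R'\rangle$.*

(ii) *If $R,R'\ge0$, there is an orthogonal projection $\Pi$ such that, with $\Pi^\perp=\mathrm{Id}-\Pi$,*
$$|\Pi R\Pi|^2+|\Pi^\perp R'\Pi^\perp|^2\le\langle R,R'\rangle.$$

(iii) *If $M,R$ are square integrable matrix fields with $-R\le M\le R$, then*
$$|E[M(\zeta)\otimes\zeta]|^2\le4\,|E[R(\zeta)]|\,\|R\|_2.$$

*Proof.* (i) The product $\langle\cdot,\cdot\rangle$ of two nonnegative matrices is nonnegative. Add the inequalities $\langle R+M,R'-M'\rangle\ge0$ and $\langle R-M,R'+M'\rangle\ge0$, and then change the sign of $M$.

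(ii) Let $\Pi$ be the spectral projection of $R'-R$ associated with $(0,\infty)$. In the corresponding block decomposition, $R_{11}\le R'_{11}$, $R'_{22}\le R_{22}$ and $R_{12}=R'_{12}$. Hence
$$\langle R,R'\rangle=\langle R_{11},R'_{11}\rangle+\langle R_{22},R'_{22}\rangle+2|R_{12}|^2\ge|R_{11}|^2+|R'_{22}|^2.$$

(iii) We may assume $E[R]\ne0$, since otherwise $R=M=0$ almost everywhere. The function
$$\chi(t)=E\langle R(X),R(X^t)\rangle=\sum_kt^k\|J_kR\|_2^2$$
is nonnegative on $[-1,1]$. For $t\in(0,1]$, part (i) therefore yields
$$t\|J_1M\|_2^2\le E\langle M(X),M(X^t)\rangle\le\chi(t)+\chi(-t)\le2|E[R]|^2+2t^2\|R\|_2^2.$$
Take $t=|E[R]|/\|R\|_2$, and note that $\|J_1M\|_2=|E[M(\zeta)\otimes\zeta]|$. ∎

## 3. The main results

Fix a finite set $I$, partitioned into blocks $I_1,\dots,I_d$.

**Definition 3.1.** Let $F_n=(F_{i,n})_{i\in I}$ be square integrable random vectors. Their blocks are *asymptotically independent* if
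$$W_2\Big(\mathcal L(F_n),\ \bigotimes_{k=1}^d\mathcal L\big((F_{i,n})_{i\in I_k}\big)\Big)\to0.$$
Following [12], they are *asymptotically moment-independent* if all moments exist and, for all nonnegative integers $(l_i)_{i\in I}$,
$$E\prod_{i\in I}F_{i,n}^{l_i}-\prod_{k=1}^dE\prod_{i\in I_k}F_{i,n}^{l_i}\to0.$$

**Theorem 3.2.** *Let $F_{i,n}=I_{q_{i,n}}(f_{i,n})$ for $i\in I$ and $n\ge1$, where the orders $q_{i,n}\ge1$ are arbitrary. Assume that $\sup_{i,n}E[F_{i,n}^4]<\infty$, and consider the conditions:*

(a) *the blocks are asymptotically independent;*

(b) *$\operatorname{Cov}(F_{i,n}^2,F_{j,n}^2)\to0$ whenever $i$ and $j$ lie in different blocks;*

(c) *the blocks are asymptotically moment-independent.*

*Then (b) implies (a). If the variables $F_{i,n}^4$ are uniformly integrable, then (a) and (b) are equivalent. If $\sup_{i,n}E|F_{i,n}|^p<\infty$ for every $p\ge1$, then all three conditions are equivalent.*

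**Remarks 3.3.**

(1) When the orders are bounded, hypercontractivity turns a bound on the variances into bounds on all moments. So Theorem 3.2 contains the covariance criteria of [12] and [10].

(2) Uniform integrability cannot be dropped from the converse. Let $\eta$ be standard normal, let $H_n$ be the $n$th Hermite polynomial, and take $F_{1,n}=F_{2,n}=H_n(\eta)/\|H_n(\eta)\|_4$. Since $E[H_n(\eta)^2]=n!$ and $E[H_n(\eta)^4]\ge(2n)!$, these variables tend to $0$ in $L^2$. Thus (a) holds, while the covariance in (b) tends to $1$.

(3) For fixed orders, [12] also shows that (b) is equivalent to $\|f_{i,n}\otimes_rf_{j,n}\|\to0$ for all $r\ge1$. That condition carries no information when the orders diverge, because for unit variances these norms are at most $(q_{i,n}!\,q_{j,n}!)^{-1/2}$.

Theorem 3.2 will follow from the next inequality.

**Theorem 3.4.** *For every $\theta\in(0,1/4)$ there is a constant $C_\theta$, depending only on $\theta$, with the following property. Let $F,G$ be chaotic vectors of any lengths and orders, with $E|F|^4\le1$ and $E|G|^4\le1$. Let $\varphi,\psi$ be real $C^2$ functions whose gradients have Euclidean norm at most $1$ and whose Hessians have operator norm at most $1$. Then*
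$$|\operatorname{Cov}(\varphi(F),\psi(G))|\le C_\theta\,\Delta(F,G)^\theta.$$

*Proof.* We work on $\mathbb R^\nu$. After mollification, we may assume that $\varphi$ and $\psi$ have bounded derivatives of every positive order. Bounds on derivatives of order higher than two will not enter the estimates. Put $\varepsilon=\Delta(F,G)^{1/2}\le1$.

Each object built from $(F,\varphi)$ has a counterpart built from $(G,\psi)$, which we mark with a prime. The letter $C$ denotes constants that depend only on the integers $r,s,k,\kappa$ appearing below. In the end these integers will be bounded in terms of $\theta$.

For $B=(B_1,\dots,B_m)$ with components in $\mathcal S$, write
$$B\cdot D^rF=\sum_aB_aD^rF_a,\qquad(\alpha B)_a=(q_a-N)B_a.$$
The operator $\alpha$ is self-adjoint on $L^2(\gamma;\mathbb R^m)$ and has integer spectrum. Since $ND^rF_a=(q_a-r)D^rF_a$, formula (2.1) gives
$$(\alpha B)\cdot D^rF=2\delta(B\cdot D^{r+1}F)-(N-r)(B\cdot D^rF). \tag{3.1}$$

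Let $A=\nabla\varphi(F)$, and set
$$V_{r,k}=(\alpha^kA)\cdot D^rF,\qquad u=V_{1,0}=D(\varphi(F)),\qquad\ell=V_{1,1}.$$
Writing $\varphi_{ab}$ and $\varphi_{abc}$ for the partial derivatives of $\varphi$ evaluated at $F$, define also
$$M_{ij}=\sum_{a,b}\varphi_{ab}\,\partial_iF_a\,\partial_jF_b,\qquad S_{ijl}=\sum_{a,b}\varphi_{ab}\,\partial_i\partial_jF_a\,\partial_lF_b,$$
$$T_{ijl}=\sum_{a,b,c}\varphi_{abc}\,\partial_iF_a\,\partial_jF_b\,\partial_lF_c.$$
The fields $M$ and $T$ are symmetric, and $S$ is symmetric in its first two indices. The chain rule gives
$$Du=M+V_{2,0},\qquad\partial_lM_{ij}=T_{ijl}+S_{ilj}+S_{jli}. \tag{3.2}$$

The argument has five steps.

**Step 1: an identity for the covariance.** For fields of equal positive rank, put $[h,h']=E\langle h,K^{-3}h'\rangle$. We claim that
$$\operatorname{Cov}(\varphi(F),\psi(G))=[M,(6K-8)M']-8[S,S']+2[T,T']-3[\ell,\ell']+\mathcal R+\mathcal R', \tag{3.3}$$
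where
$$\mathcal R=[\ell,(K+2)u']-[V_{1,2},u']+2[V_{2,1},V'_{2,0}]$$
and $\mathcal R'$ is obtained by exchanging primed and unprimed fields.

Because $K$ commutes with $D$ and $\delta$, these operators remain adjoint for $[\cdot,\cdot]$. The chaos expansion shows that
$$\operatorname{Cov}(\varphi(F),\psi(G))=E\langle u,K^{-1}u'\rangle=[Ku,Ku']. \tag{3.4}$$
Apply (3.1) with $r=1$, first to $B=A$ and then to $B=\alpha A$. Since $\delta M=Nu-\delta V_{2,0}$, we obtain
$$2\delta M=Ku-\ell,\qquad2\delta V_{2,1}=V_{1,2}+(K-2)\ell. \tag{3.5}$$

Next, observe that
$$T_{ijl}=\sum_a\big(\partial_iF_a\,\partial_l\partial_jA_a-\partial_iA_a\,\partial_l\partial_jF_a\big).$$
Apply (2.1) to each of the two products. After summation over $a$, the terms $N(fg)$ both equal $NM_{ij}$, and they cancel. As $(q_a-1-N)\partial_jA_a=\partial_j(\alpha A)_a$, what remains is
$$2(\delta T)_{ij}=-\sum_a\big(\partial_iF_a\,\partial_j(\alpha A)_a+\partial_jF_a\,\partial_i(\alpha A)_a\big).$$
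Thus $\delta T$ is the symmetric part of $V_{2,1}-D\ell$. Using the symmetry of $M'$, then (3.2) and (3.5), we get
$$\begin{aligned}2[\delta T,M']&=2[V_{2,1},Du'-V'_{2,0}]-2[\ell,\delta M']\\&=[\ell,\ell']+[V_{1,2},u']-2[\ell,u']-2[V_{2,1},V'_{2,0}].\end{aligned} \tag{3.6}$$

Now form the combination that defines Christoffel symbols,
$$\Xi_{ijl}=\partial_iM_{jl}+\partial_jM_{il}-\partial_lM_{ij}.$$
By (3.2), $\Xi=T+2S$. Expand $[\Xi,\Xi']$ into nine terms. Each of the three diagonal terms equals $[DM,DM']=[M,(K-2)M']$. Up to its sign, each of the six others equals $[\delta M,\delta M']-[M,M']$, by (2.2) applied to the rows of $M$ and $K^{-3}M'$. The six signs add up to $-2$. Therefore
$$[\Xi,\Xi']=[M,(3K-4)M']-2[\delta M,\delta M'].$$
Since $T$ is symmetric, $[T,\Xi']=[T,DM']=[\delta T,M']$. Expanding $8[S,S']=2[\Xi-T,\Xi'-T']$ and using (3.5), we find
$$8[S,S']=[M,(6K-8)M']-[Ku-\ell,Ku'-\ell']-2[\delta T,M']-2[M,\delta T']+2[T,T'].$$
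Solve for $[Ku,Ku']$, and substitute (3.4), (3.6) and the mirror image of (3.6). This gives (3.3).

**Step 2: square functions.** We estimate the terms of (3.3) along the semigroup, in the manner of Littlewood–Paley–Stein theory [14]. Let $\mu(d\tau)=(1+\tau)\,d\tau/\tau$ on $(0,\infty)$. Write $\|\cdot\|_{p,\mu}$ for the norm of $L^p(\mu\otimes\gamma)$, or its quasi-norm when $p<1$. Replacing $\tau$ by $\tau/2$ in a nonnegative integrand at most doubles its $\mu$-integral.

For fields of equal positive rank, put
$$\{h,h'\}_k=\big\|\tau^k\langle e^{-\tau K}h,e^{-\tau K}h'\rangle\big\|_{1,\mu}.$$
From $K^{-k}=\frac{2^k}{(k-1)!}\int_0^\infty\tau^{k-1}e^{-2\tau K}d\tau$ we deduce
$$|E\langle h,K^{-k}h'\rangle|+|E\langle h,K^{-k-1}h'\rangle|\le C\{h,h'\}_k.$$
By (3.3) and the symmetry between $F$ and $G$, it suffices to bound
$$\{M,M'\}_2,\qquad\{S,S'\}_3,\qquad\{T,T'\}_3,$$
and
$$\{V_{1,1},V'_{1,0}\}_2,\qquad\{V_{1,2},V'_{1,0}\}_3,\qquad\{V_{2,1},V'_{2,0}\}_3,\qquad\{V_{1,1},V'_{1,1}\}_3. \tag{3.7}$$

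For $s\ge1$, let $R_s=\sum_aD^sF_a\otimes D^sF_a$. This is a field of rank $2s$, and $\langle R_s(x),R'_s(y)\rangle=|\Gamma_s(x,y)|^2$. Define
$$\rho_s(\tau)=\tau^se^{-\tau K}R_s=\tau^se^{-2s\tau}P_\tau R_s,\qquad d_s=\langle\rho_s,\rho'_s\rangle^{1/2}.$$
With $t=e^{-2\tau}$, formula (2.4) gives
$$E[d_s(\tau)^2]=\tau^{2s}t^{2s}E|\Gamma_s(X,X^t)|^2\le\sum_{j=1}^Q(j\tau)^{2s}t^{2j}w_j(t).$$
Uniformly in $j\ge1$ and $\tau>0$,
$$\frac{1+\tau}{\tau}(j\tau)^{2s}t^j\le j(1+j\tau)(j\tau)^{2s-1}e^{-2j\tau}\le Cj.$$
Change variables from $\tau$ to $t$ and apply (2.5). Do the same with $G=F$, noting that $\Delta(F,F)\le1$, and with $F=G$. The result is
$$\|d_s\|_{2,\mu}\le C\varepsilon,\qquad\|\rho_s\|_{2,\mu}+\|\rho'_s\|_{2,\mu}\le C. \tag{3.8}$$

For pointwise estimates at a given $(\tau,x)$, let $\xi,\xi'$ be independent copies of the random point in (2.3). Then
$$\langle P_\tau h,P_\tau h'\rangle(x)=E\langle h(\xi),h'(\xi')\rangle,\qquad d_s^2=\tau^{2s}e^{-4s\tau}E|\Gamma_s(\xi,\xi')|^2. \tag{3.9}$$

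**Step 3: the terms in $M$ and $S$.** The assumption on the Hessian gives $-R_1\le M\le R_1$, and $P_\tau$ preserves this order. By Lemma 2.3(i),
$$\tau^2|\langle e^{-\tau K}M,e^{-\tau K}M'\rangle|\le d_1^2.$$
With $\Gamma_1$ and $\Gamma_2$ evaluated at $(\xi,\xi')$, we also have
$$|\langle S(\xi),S'(\xi')\rangle|=\big|\big\langle\Gamma_2,\nabla^2\varphi(F(\xi))\,\Gamma_1\,\nabla^2\psi(G(\xi'))\big\rangle\big|\le|\Gamma_1||\Gamma_2|.$$
Hence $\tau^3|\langle e^{-\tau K}S,e^{-\tau K}S'\rangle|\le d_1d_2$, by (3.9) and the Cauchy–Schwarz inequality. In view of (3.8),
$$\{M,M'\}_2+\{S,S'\}_3\le C\varepsilon^2. \tag{3.10}$$

We record a variant for the next step. Let $\Pi$ be a constant orthogonal projection of $\mathbb R^\nu$, and let $S^\Pi$ be obtained by applying $\Pi$ to the last index of $S$. Repeat the last computation with $(G,\psi)=(F,\varphi)$, and with $\Pi DF_b$ in place of the first derivatives $DF_b$. This gives
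$$\tau^3|e^{-\tau K}S^\Pi|^2\le|\rho_2|\,|\Pi\rho_1\Pi|. \tag{3.11}$$

**Step 4: the term in $T$.** Put
$$\widehat T=\tau^{3/2}e^{-\tau K}T,\qquad g(\tau)=|\rho_2(\tau)|+\big(P_{\tau/2}|\rho_1(\tau/2)|^2\big)^{1/2}.$$
By (3.8), $\|g\|_{2,\mu}\le C$. Since $\rho_1(\tau)=2e^{-\tau}P_{\tau/2}\rho_1(\tau/2)$, we have $|\rho_1|\le2g$.

The field $\widetilde M=(\tau/2)e^{-\tau K/2}M$ lies between $-\rho_1(\tau/2)$ and $\rho_1(\tau/2)$. For any constant orthogonal projection $\Pi$,
$$\tau^{3/2}e^{-\tau K}D(\Pi M\Pi)=2\tau^{1/2}e^{-\tau}DP_{\tau/2}(\Pi\widetilde M\Pi).$$
Express the right side by (2.3), at time $\tau/2$. Then apply Lemma 2.3(iii) to $\Pi\widetilde M\Pi$ and $\Pi\rho_1(\tau/2)\Pi$, regarded as functions of $\zeta$. We obtain
$$\tau^3|e^{-\tau K}D(\Pi M\Pi)|^2\le\frac{16\tau e^{-2\tau}}{e^\tau-1}\,\big|\Pi\big(P_{\tau/2}\rho_1(\tau/2)\big)\Pi\big|\,g\le8g\,|\Pi\rho_1(\tau)\Pi|.$$
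Now apply $\Pi$ to the indices $i$ and $j$ in $T_{ijl}=\partial_lM_{ij}-S_{ilj}-S_{jli}$. In each of the two $S$ terms, the last index is projected. The preceding bound and (3.11) thus yield
$$|(\Pi\otimes\Pi\otimes\mathrm{Id})\widehat T|^2\le Cg\,|\Pi\rho_1\Pi|. \tag{3.12}$$
This holds at every $(\tau,x)$ and for every $\Pi$. In particular, $|\widehat T|\le Cg$. By the symmetry of $T$, the two projections in (3.12) may be placed in any two of the three positions.

Fix $(\tau,x)$. By Lemma 2.3(ii), we can choose $\Pi$ such that, at this point,
$$|\Pi\rho_1\Pi|\le d_1,\qquad|\Pi^\perp\rho'_1\Pi^\perp|\le d_1.$$
Split the identity of $(\mathbb R^\nu)^{\otimes3}$ into the eight tensor products of $\Pi$ and $\Pi^\perp$. Each product has at least two equal factors. If these equal $\Pi$, apply (3.12) to $\widehat T$. If they equal $\Pi^\perp$, apply it to $\widehat T'$. In this way,
$$|\langle\widehat T,\widehat T'\rangle|\le Cd_1^{1/2}\big(g^{1/2}g'+g\,(g')^{1/2}\big).$$
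The projection has disappeared from this bound, so we can integrate it. Hölder's inequality with exponents $4,4,2$ gives
$$\{T,T'\}_3\le C\varepsilon^{1/2}. \tag{3.13}$$

**Step 5: the terms in (3.7).** Define
$$\mathcal U_r(\tau)B=\tau^{r/2}e^{-\tau K}(B\cdot D^rF),\qquad\widehat V_{r,k}(\tau)=\mathcal U_r(\tau)(\tau\alpha)^kA.$$
Each quantity in (3.7) has the form
$$\{V_{r,k},V'_{r,k'}\}_{r+k+k'}=\|\langle\widehat V_{r,k},\widehat V'_{r,k'}\rangle\|_{1,\mu},\qquad k\in\{1,2\}.$$
By (3.9), the Cauchy–Schwarz inequality and the independence of $\xi$ and $\xi'$,
$$|\langle\mathcal U_r(\tau)B,\mathcal U'_r(\tau)B'\rangle|\le(P_\tau|B|^2)^{1/2}(P_\tau|B'|^2)^{1/2}d_r. \tag{3.14}$$
The special case $G=F$, $B'=B$ reads
$$|\mathcal U_r(\tau)B|\le(P_\tau|B|^2)^{1/2}|\rho_r|^{1/2}. \tag{3.15}$$

Apply $\tau^{r/2+1}e^{-\tau K}$ to (3.1). Write $e^{-\tau K}$ as a product of two equal factors, and commute one of them past $\delta$ or $N-r$. Lemma 2.1 and the bound $re^{-r\tau/2}\le1/\tau$ show that, for $p\in\{4/3,4\}$,
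$$\|\mathcal U_r(\tau)(\tau\alpha)B\|_p\le C\big(\|\mathcal U_r(\tau/2)B\|_p+\|\mathcal U_{r+1}(\tau/2)B\|_p\big).$$
Iterating, we get for every $k\ge0$
$$\|\mathcal U_r(\tau)(\tau\alpha)^kB\|_p\le C\sum_{s=r}^{r+k}\|\mathcal U_s(2^{-k}\tau)B\|_p.$$
Let $\omega(\tau)=\sum_{s=r}^{r+k}\|\rho_s(2^{-k}\tau)\|_2^{1/2}$, so that $\int\omega^4\,d\mu\le C$ by (3.8). By (3.15), the last display is at most $C\omega(\tau)\|B\|_\infty$ when $p=4$, and at most $C\omega(\tau)\|B\|_2$ when $p=4/3$. Since $|A|\le1$, integration in $\tau$ gives
$$\|\widehat V_{r,k}\|_{4,\mu}\le C. \tag{3.16}$$
For any measurable family $B=(B_\tau)$ with components in $\mathcal S$, Hölder's inequality in $\tau$ likewise gives
$$\|\mathcal U_r(\tau)(\tau\alpha)^kB_\tau\|_{4/3,\mu}\le C\|B\|_{2,\mu}. \tag{3.17}$$

Now let $k\in\{1,2\}$. Fix $\Lambda\ge1$ and an integer $\kappa\ge5$. Using the spectral decomposition of $\alpha$, write
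$$(\tau\alpha)^kA=B^\flat_\tau+(\tau\alpha)^{k+\kappa}B^\sharp_\tau,$$
where
$$B^\flat_\tau=(\tau\alpha)^k\mathbf 1_{\{|\tau\alpha|\le\Lambda\}}A,\qquad B^\sharp_\tau=(\tau\alpha)^{-\kappa}\mathbf 1_{\{|\tau\alpha|>\Lambda\}}A.$$
The kernel of $\alpha$ contributes to neither family, because $k\ge1$. For a nonzero eigenvalue $\lambda$ we have $|\lambda|\ge1$, so the substitution $z=\tau|\lambda|$ gives $\mu(d\tau)\le(1+z)\,dz/z$. The eigenspaces are orthogonal and $\|A\|_2\le1$. Hence
$$\|B^\flat\|_{2,\mu}^2\le\int_0^\Lambda z^{2k-1}(1+z)\,dz\le\Lambda^6,\qquad\|B^\sharp\|_{2,\mu}^2\le\int_\Lambda^\infty z^{-2\kappa-1}(1+z)\,dz\le\Lambda^{2-2\kappa}.$$
Let $\widehat V_{r,k}=V^\flat+V^\sharp$ be the resulting decomposition. By (3.17),
$$\|V^\flat\|_{4/3,\mu}\le C\Lambda^3,\qquad\|V^\sharp\|_{4/3,\mu}\le C\Lambda^{1-\kappa}. \tag{3.18}$$

In the first three terms of (3.7), $k'=0$. For $V^\flat$ use (3.14), with $B'=A'$. For $V^\sharp$ use (3.16) and (3.18). This gives
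$$\|\langle\widehat V_{r,k},\widehat V'_{r,0}\rangle\|_{1,\mu}\le\|B^\flat\|_{2,\mu}\|d_r\|_{2,\mu}+\|V^\sharp\|_{4/3,\mu}\|\widehat V'_{r,0}\|_{4,\mu}\le C(\Lambda^3\varepsilon+\Lambda^{1-\kappa}). \tag{3.19}$$

For the last term, put $Y=\langle\widehat V_{1,1},\widehat V'_{1,1}\rangle$ and decompose both factors. By (3.14) and Hölder's inequality for three $L^2$ functions, the product of the two $\flat$ parts has $L^{2/3}$ quasi-norm at most $C\Lambda^6\varepsilon$. By (3.18), each of the other three products has $L^{2/3}$ quasi-norm at most $C\Lambda^{4-\kappa}$. Moreover, $\|Y\|_{2,\mu}\le C$ by (3.16). Therefore
$$\|Y\|_{1,\mu}\le\|Y\|_{2/3,\mu}^{1/2}\|Y\|_{2,\mu}^{1/2}\le C(\Lambda^6\varepsilon+\Lambda^{4-\kappa})^{1/2}. \tag{3.20}$$

Choose $\Lambda=\varepsilon^{-1/(\kappa+2)}$, or let $\Lambda\to\infty$ if $\varepsilon=0$. Then (3.10), (3.13), (3.19) and (3.20) yield
$$|\operatorname{Cov}(\varphi(F),\psi(G))|\le C\varepsilon^{(\kappa-4)/(2\kappa+4)}=C\,\Delta(F,G)^{(\kappa-4)/(4\kappa+8)},$$
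with $C$ depending only on $\kappa$. The last exponent exceeds $\theta$ for large $\kappa$, and $\Delta(F,G)\le1$. The theorem follows. ∎

*Proof of Theorem 3.2.* Let $\pi_n$ be the law of $F_n=(F_{i,n})_{i\in I}$, and let $\pi_n^\otimes$ be the product of the laws of its blocks. Each of the three conditions holds as soon as every subsequence has a further subsequence along which it holds. By tightness, we may thus assume that $\pi_n\to\pi$ weakly. Then $\pi_n^\otimes\to\pi^\otimes$, the product of the block marginals of $\pi$. As the fourth moments are bounded, both convergences hold in $W_2$. So (a) means that $\pi=\pi^\otimes$.

Assume (b). After multiplication by a constant, $E|F_n|^4\le1$. For $2\le k\le d$, apply Theorem 3.4 to the vectors indexed by $I_1\cup\dots\cup I_{k-1}$ and by $I_k$. As test functions, take small multiples of sines and cosines of linear forms. In the limit, the joint characteristic function of these two groups of coordinates factorizes. Since this holds for every $k$, we have $\pi=\pi^\otimes$.

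Assume (a). If the fourth powers are uniformly integrable, then so are the products $F_{i,n}^2F_{j,n}^2$. The covariances in (b) then converge to those under $\pi$, which vanish. If all moments are bounded, the same argument applies to every monomial and gives (c). Finally, (b) is a special case of (c). ∎

In particular, joint convergence can be read off from the convergence of the blocks.

**Corollary 3.5.** *In the setting of Theorem 3.2, suppose that (b) holds and that the $k$th block converges in law to $U_k$ for each $k$. Then $F_n$ converges in law to $(U_1,\dots,U_d)$, where the $U_k$ are taken independent.*

Our second inequality needs no moment assumption and keeps the optimal exponents of Theorem 1.2. The proof follows the scheme of [4]. The new ingredient is Lemma 2.2.

**Theorem 3.6.** *Let $F,G$ be chaotic vectors of lengths $m,m'$, and let $Q=\deg F\wedge\deg G$. For all $1$-Lipschitz $\varphi$ and $\psi$,*
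$$|\operatorname{Cov}(\varphi(F),\psi(G))|\le\sqrt{(1+\log Q)\,\Delta(F,G)}. \tag{3.21}$$
*Moreover,*
$$W_2\big(\mathcal L(F,G),\mathcal L(F)\otimes\mathcal L(G)\big)^4\le16\,(m\wedge m')(1+\log Q)\,\Delta(F,G). \tag{3.22}$$

*Proof.* We work on $\mathbb R^\nu$. For $r\le Q$ and $t\in[0,1]$, we have $rt^{r-1}\le1+t+\dots+t^{Q-1}$. By (2.4),
$$E|\Gamma_1(X,X^t)|^2\le(1+t+\dots+t^{Q-1})\sum_{r=1}^Qrt^{r-1}w_r(t).$$
The first factor has integral $1+\frac12+\dots+\frac1Q\le1+\log Q$. The Cauchy–Schwarz inequality and (2.5) therefore give
$$\int_0^1E|\Gamma_1(X,X^t)|\,dt\le\sqrt{(1+\log Q)\,\Delta(F,G)}.$$
Let $h(x,y)$ be a smooth function on $\mathbb R^m\times\mathbb R^{m'}$ whose derivatives grow at most polynomially. Gaussian integration by parts shows that
$$\frac d{dt}E\,h(F(X),G(X^t))=E\big\langle\nabla_x\nabla_yh(F(X),G(X^t)),\Gamma_1(X,X^t)\big\rangle.$$
Hence
$$|E\,h(F(X),G(X))-E\,h(F(X),G(\widetilde X))|\le\sup|\nabla_x\nabla_yh|\,\sqrt{(1+\log Q)\,\Delta(F,G)}.$$
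Taking $h(x,y)=\varphi(x)\psi(y)$, after mollification, proves (3.21).

For (3.22) we use the inequality of Bołbotowski and Bouchitté [3]. It states that two laws $\pi,\pi'$ on a Euclidean space, with finite second moments, satisfy
$$W_2(\pi,\pi')^2\le4\sup\Big\{\int h\,d(\pi-\pi'):\ \nabla h\text{ is }1\text{-Lipschitz}\Big\}.$$
After mollification, such an $h$ satisfies $|\nabla_x\nabla_yh|\le\sqrt{m\wedge m'}$, and (3.22) follows. ∎

**Remark 3.7.** Neither of Theorems 3.4 and 3.6 contains the other. We do not know whether the logarithm can be deleted from (3.21). In particular, we do not claim that the range $\theta<1/4$ is optimal, or that the bound on the fourth moments is necessary for the implication (b) $\Rightarrow$ (a).

## 4. Applications

### 4.1. Noise sensitivity

Let $\widetilde X$ be an independent copy of the isonormal process $X$, and put $X^t=tX+\sqrt{1-t^2}\,\widetilde X$. In the spirit of Benjamini, Kalai and Schramm [2], one may ask how much noise makes $F_n(X^t)$ nearly independent of $F_n(X)$. For a normalized integral of order $q$, these two variables have correlation $t^q$. A small noise can therefore be enough only when the orders diverge. Theorem 3.2 reduces the question to the chaos spectrum of $F_n^2$.

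**Proposition 4.1.** *Let $F_n$ be multiple integrals of arbitrary orders whose fourth powers are uniformly integrable, and let $t_n\in[0,1]$. Then $F_n(X)$ and $F_n(X^{t_n})$ are asymptotically independent if and only if*
$$\sum_{k\ge1}t_n^k\,\|J_k(F_n^2)\|_2^2\to0.$$

*Proof.* Both variables are multiple integrals with respect to $(X,\widetilde X)$. By Mehler's formula, the sum is the covariance of their squares. Apply Theorem 3.2. ∎

### 4.2. Long products of Gaussian matrices

Let the $n\times n$ matrices $A_1,\dots,A_n$ and the vector $v\in\mathbb R^n$ have independent standard normal entries, and let $X$ collect all these entries. Fix a unit vector $x_0$, and set
$$x_j=n^{-1/2}A_jx_{j-1},\qquad F_n=\langle v,x_n\rangle.$$
Then $F_n$ is a multiple integral of order $n+1$. By rotation invariance, $|x_n|^2$ is a product of $n$ independent $\chi_n^2/n$ variables. Thus
$$E[F_n^{2k}]=(2k-1)!!\prod_{i=0}^{k-1}(1+2i/n)^n\le(2k-1)!!\,e^{k(k-1)},$$
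so that all moments are bounded.

The log-normal behavior of such products is well known [5]. Here $F_n$ converges in law to $U=\eta e^Z$, where $\eta\sim N(0,1)$ and $Z\sim N(-\frac12,\frac12)$ are independent. The moments $E[U^{2k}]=(2k-1)!!\,e^{k(k-1)}$ grow faster than hypercontractivity permits in any fixed chaos. Hence $U$ is not a limit of multiple integrals of bounded order.

**Proposition 4.2.** *Let $t_n\in[0,1]$. The pair $(F_n(X),F_n(X^{t_n}))$ converges in law to two independent copies of $U$ if and only if $n(1-t_n)\to\infty$.*

*Proof.* Write $t=t_n$, and let $y_j$ be the vectors built from $X^t$, with $y_0=x_0$. Put $a_j=E[|x_j|^2|y_j|^2]$ and $b_j=E[\langle x_j,y_j\rangle^2]$. Conditioning on the first $j$ matrices and using Wick's formula, we get
$$a_{j+1}=a_j+\frac{2t^2}nb_j,\qquad b_{j+1}=\frac{a_j}n+\Big(1+\frac1n\Big)t^2b_j,\qquad a_0=b_0=1.$$
In the same way, $E[F_n(X)^2F_n(X^t)^2]=a_n+2t^2b_n$. The covariance of the squares is therefore
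$$\Delta_n=\frac{2t^2}n\sum_{j<n}b_j+2t^2b_n.$$
Let $s_n=n^{-1}\sum_{j<n}t^{2j}$. For $j\le n$ we have $a_j\le E|x_j|^4\le e^2$, so the second recursion gives
$$t^{2j}\le b_j\le e\,t^{2j}+e^3s_n.$$
Since $t^{2n}\le s_n$, it follows that
$$2t^{2n}\le2t^2s_n\le\Delta_n\le4(e+e^3)s_n.$$
If $n(1-t_n)\to\infty$, then $s_n\le1/(n(1-t_n))\to0$, and Corollary 3.5 applies. Otherwise $t_n^{2n}$ stays away from zero along a subsequence, and Theorem 3.2 rules out asymptotic independence. ∎

Here $\Delta_n$ may tend to zero arbitrarily slowly while the order is $n+1$. A bound whose constant diverges with the order, including (3.21), would thus not give the exact threshold.

## References

[1] Azmoodeh, E., Campese, S. and Poly, G. (2014). Fourth moment theorems for Markov diffusion generators. *J. Funct. Anal.* **266** 2341–2359.

[2] Benjamini, I., Kalai, G. and Schramm, O. (1999). Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* **90** 5–43.

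[3] Bołbotowski, K. and Bouchitté, G. (2025). Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$. arXiv:2511.00232.

[4] Bourguin, S., Tudor, C. A. and Zurcher, J. (2026). A quantitative independence criterion for multiple stochastic integrals. arXiv:2612.12100.

[5] Hanin, B. and Nica, M. (2020). Products of many large random matrices and gradients in deep neural networks. *Comm. Math. Phys.* **376** 287–322.

[6] Helstrom, C. W. (1976). *Quantum Detection and Estimation Theory*. Academic Press.

[7] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[8] Ledoux, M. (2012). Chaos of a Markov operator and the fourth moment condition. *Ann. Probab.* **40** 2439–2459.

[9] Malicet, D., Nourdin, I., Peccati, G. and Poly, G. (2016). Squared chaotic random variables: new moment inequalities with applications. *J. Funct. Anal.* **270** 649–670.

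[10] Nourdin, I., Nualart, D. and Peccati, G. (2016). Strong asymptotic independence on Wiener chaos. *Proc. Amer. Math. Soc.* **144** 875–886.

[11] Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus: From Stein's Method to Universality*. Cambridge Univ. Press.

[12] Nourdin, I. and Rosiński, J. (2014). Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws. *Ann. Probab.* **42** 497–526.

[13] Rosiński, J. and Samorodnitsky, G. (1999). Product formula, tails and independence of multiple stable integrals. In *Advances in Stochastic Inequalities*. *Contemp. Math.* **234** 169–194.

[14] Stein, E. M. (1970). *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*. Princeton Univ. Press.

[15] Tudor, C. A. (2023). Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.

[16] Üstünel, A. S. and Zakai, M. (1989). On independence and conditioning on Wiener space. *Ann. Probab.* **17** 1441–1453.
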